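\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Global weak solutions for gradient flows of isotropic convex energies into arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the $L^2$ gradient flow of $E(u)=\int_M F(u,\nabla u)$ among maps from a compact Riemannian manifold $M$ into a closed manifold $N$. The density $F$ is any $C^1$ function which is strictly convex and homogeneous of degree $p\geq 2$ in the gradient, and invariant under orthogonal transformations of the domain. We prove that every limit of the variational Rothe scheme is a global weak solution and satisfies the energy inequality. There is no restriction on the dimension, on the geometry of $N$, or on the size of the finite energy datum. This gives global existence, for every closed target, for the heat flow of symphonic maps, previously solved for spheres, and for the gradient flow of the energy of maps into a Finsler manifold. The proof uses no symmetry of the target, no Bochner formula and no parabolic monotonicity formula. Results on strong convergence and on long time behavior are also given.
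\end{abstract}

\section{Introduction}
The heat flow method, which goes back to Eells and Sampson \cite{ES}, looks for critical points of an energy of maps between manifolds by following its negative gradient. The flow can develop singularities in finite time, so the first question is whether it has a global weak solution.

\noindent We consider this question for the flow $u'(t)+E'(u(t))=0$ of the energy $E(u)=\int_M F(u,\nabla u)\,dx$, where $u$ takes values in a closed manifold $N$, and $F$ is strictly convex, $p$-homogeneous and isotropic with respect to the domain. Besides the $p$-energy $\int|\nabla u|^p$, this class contains the energy of symphonic maps \cite{MN}, the Schatten energies used in the study of best Lipschitz maps \cite{DU}, and the energy of maps into Finsler manifolds \cite{KS,Tachikawa}. The equation contains a term of size $|\nabla u|^p$. The energy bounds it only in $L^1$, so a weak limit of approximate solutions might solve the equation with an additional measure.

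\noindent The known existence results rest on the following methods.
\begin{itemize}
\item Penalization of the constraint, combined with a parabolic monotonicity estimate and the Bochner formula. In this way Chen and Struwe \cite{CS} treated the Dirichlet energy for all closed targets; see \cite{CL} for boundary data. For the $p$-energy, global existence and partial regularity for general targets were published by Misawa \cite{Misawa}; see also the discussion in \cite{HM}.
\item A priori gradient estimates under an additional hypothesis. For the $p$-energy this covers nonpositively curved targets \cite{FR02}, small data \cite{FR03} and the case $p=\dim M$ \cite{Hun97}.
\item Conservation laws which come from symmetries of the target and eliminate the critical term. They were used for spheres by Chen \cite{Chen} and by Chen, Hong and Hungerb\"uhler \cite{CHH}. Spheres are also the targets for which Misawa and Nakauchi \cite{MN} obtained global weak solutions of the symphonic flow.
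\item Discretization in time with a minimization in each step, proposed for such problems by Kikuchi \cite{Kikuchi}. Its convergence was proved for spheres \cite{BCGS} and for homogeneous spaces \cite{Hun96,SSW}, again by means of the symmetries.
\end{itemize}
\noindent Each of these arguments needs either a special target or a density which depends on $|\nabla u|$ alone. To our knowledge, global existence has remained open when both $F$ and $N$ are general, and in particular for the symphonic flow into an arbitrary closed manifold.

\noindent We prove it for the whole class and all $p\geq 2$ (Theorem \ref{thm:main}). More precisely, every limit of the time discrete scheme, known as the Rothe method or the method of minimizing movements, is a weak solution with the energy inequality. For the $p$-energy, where \cite{CS,Misawa} are available, the contribution is the convergence of this scheme for arbitrary targets and arbitrary finite energy data.

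\noindent The main step is an energy decay estimate for a single time step, with constants independent of the step size. We show that a ball of small scaled energy on which decay fails contains a smaller ball of the same kind. Repeating this, we reach scales at which the discrete solution almost minimizes $E$, and there such balls cannot exist. The descent is a relative of Schoen's point selection argument \cite{Schoen}, and the last step relies on a lemma of Luckhaus \cite{Luckhaus}. The idea of using elliptic monotonicity on time slices, with $u'$ as a forcing term, appears under restrictions on the dimension in the work of Moser \cite{Moser05,Moser09}. Our use of defect measures follows Lin \cite{Lin}.

\noindent Section \ref{sec:prel} collects the results that we quote, and Section \ref{sec:trace} contains a trace inequality. The hypotheses are stated in Section \ref{sec:problem} and the scheme in Section \ref{sec:rothe}. Section \ref{sec:decay} proves the decay estimate and the resulting compactness property. The existence theorem is in Section \ref{sec:limit}, further properties of the solutions are in Section \ref{sec:strong}, and Section \ref{sec:examples} gives examples.

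\section{Preliminaries}\label{sec:prel}
\noindent Let $M$ be a smooth compact Riemannian manifold of dimension $n\geq 2$, with smooth, possibly empty, boundary and with interior $M^\circ$. Let $N$ be a smooth closed Riemannian manifold, isometrically embedded in $\R^d$. We write $\pi$ for the nearest point projection onto $N$, which is smooth near $N$, and $P_a=D\pi(a)$ for the orthogonal projection onto $T_aN$. The norm of $L^s(M)$ is $\|\cdot\|_s$, the scalar product of $L^2$ is $(\cdot,\cdot)$, and $s'=s/(s-1)$.

\noindent A geodesic ball $B_r(x)$ is \emph{admissible} if $r\leq R$ and $r<\dist(x,\partial M)$. Here $R\leq 1$ is fixed so small that such balls carry normal coordinates in which the metric is uniformly comparable to the Euclidean one and differs from it by $O(r^2)$.

\noindent We need four facts from measure theory. The first follows from the Besicovitch covering theorem (\cite{Federer}, 2.8.9 and 2.8.14). The others are, in order, Theorem 6.9 of \cite{Mattila}, Theorem 2.27 of \cite{HKM}, and Marstrand's theorem (\cite{Mattila}, Theorem 14.10). They are transferred to $M$ by charts or by an isometric embedding.
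\begin{prop}\label{prop:gmt}
Let $\mu,\sigma$ be finite Borel measures on $M$, and let $s\geq0$ and $\lambda>0$.
\begin{itemize}
\item[$(i)$] Let $B_{4r}(x)$ be admissible, and let $Z$ be the set of $y\in B_r(x)$ such that $\mu(B_t(y))<\lambda\sigma(B_t(y))$ for some $t\leq 2r$. Then $\mu(Z)\leq C\lambda\sigma(B_{4r}(x))$, where $C=C(M)$.
\item[$(ii)$] The set $\{x\in M^\circ:\limsup_{r\to0}r^{-s}\mu(B_r(x))\geq\lambda\}$ has finite $\Ha^s$ measure.
\item[$(iii)$] Let $1<p\leq n$ and let $K\subset M^\circ$ be compact with $\Ha^{n-p}(K)<\infty$. There are $\eta_j\in C_c^\infty(M^\circ;[0,1])$, equal to $1$ on $K$ and with supports shrinking to $K$, such that $\|\nabla\eta_j\|_p\to0$.
\item[$(iv)$] If $\lim_{r\to0}r^{-s}\mu(B_r(x))$ exists in $(0,\infty)$ on a subset of $M^\circ$ of positive $\mu$ measure, then $s$ is an integer.
\end{itemize}
\end{prop}

\noindent The next statement is Lemma 1 of \cite{Luckhaus}, with its two small parameters taken equal. That lemma gives a map with values within distance $C_\lambda K^{1/p}$ of $N$, which we have composed with $\pi$.
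\begin{prop}\label{prop:luckhaus}
Let $1<p\leq n$. There is $C=C(n,p,N)$, and for each $\lambda\in(0,\frac12)$ there is $\ep_\lambda>0$, with the following property. If $v,\tilde v\in W^{1,p}(S^{n-1};N)$ and
$$K:=\int_{S^{n-1}}\left(|\nabla v|^p+|\nabla\tilde v|^p+\lambda^{-p}|v-\tilde v|^p\right)\leq\ep_\lambda,$$
then there is $w\in W^{1,p}(\{1-\lambda<|x|<1\};N)$ with trace $v$ on the outer sphere and trace $\tilde v(\cdot/(1-\lambda))$ on the inner one, such that $\int|\nabla w|^p\leq C\lambda K$.
\end{prop}

\section{A trace inequality}\label{sec:trace}
\noindent The following estimate is an elementary case of the trace inequalities of Adams (see \cite{AH}, Chapter 7). We prove it in order to record the form of the constant. The mean value of $w$ over $B$ is denoted by $w_B$.
\begin{prop}\label{prop:trace}
Let $\ell>1$ and $D>\max\{0,n-\ell\}$. Let $B_{4r}(x)$ be admissible, $B=B_r(x)$, and let $\mu$ be a finite absolutely continuous measure. Suppose that $Y\subset B$ is a Borel set and that $\mu(B_t(y))\leq Kt^D$ for all $y\in Y$ and $t\leq2r$. Then for $w\in W^{1,\ell}(B;\R^d)$
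$$\int_Y|w-w_B|\,d\mu\leq C\left(Kr^{D-n+\ell}\right)^{1/\ell}\mu(Y)^{1/\ell'}\|\nabla w\|_{L^\ell(B)},$$
where $C=C(M,d,\ell,D)$.
\end{prop}
\begin{proof}
For $z\in B$ and $s\leq2r$ put $m_s(z)=\mu(Y\cap B_s(z))$. If $Y\cap B_s(z)$ contains a point $y$, then it lies in $B_{\min\{2s,2r\}}(y)$. Hence $m_s\leq K(2s)^D$. By the Fubini theorem $\int_Bm_s\leq Cs^n\mu(Y)$, and so
$$\|m_s\|_{L^{\ell'}(B)}\leq C(Ks^D)^{1/\ell}(s^n\mu(Y))^{1/\ell'}.$$
For a.e. $y\in B$ we have $|w(y)-w_B|\leq C\int_B|\nabla w(z)|\dist(y,z)^{1-n}dz$ (\cite{GT}, Lemma 7.16). With $s_j=2^{1-j}r$ this gives
\begin{align*}
\int_Y|w-w_B|\,d\mu&\leq C\sum_{j\geq0}s_j^{1-n}\int_B|\nabla w|\,m_{s_j}\\
&\leq CK^{1/\ell}\mu(Y)^{1/\ell'}\|\nabla w\|_{L^\ell(B)}\sum_{j\geq0}s_j^{(D-n+\ell)/\ell},
\end{align*}
and it remains to sum the geometric series.
\end{proof}

\section{Problem formulation and assumptions}\label{sec:problem}
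\noindent Fix $p\in[2,\infty)$. The density $F(a,\xi)$ is defined for $a\in N$ and linear maps $\xi:\R^n\to T_aN$. We assume
\begin{itemize}
\item[$H(F)$:]
\begin{itemize}
\item[$(i)$] $F$ is of class $C^1$ and strictly convex in $\xi$,
\item[$(ii)$] $F(a,t\xi)=t^pF(a,\xi)$ for $t\geq0$,
\item[$(iii)$] $F(a,\xi Q)=F(a,\xi)$ for $Q\in O(n)$,
\end{itemize}
\item[$H_0$:] $u_0\in W^{1,p}(M;N)$, that is, $u_0\in W^{1,p}(M;\R^d)$ and $u_0\in N$ a.e.
\end{itemize}
\noindent We extend $F$ to $N\times\R^{d\times n}$ as $F(a,P_a\xi)+|\xi-P_a\xi|^p$, which preserves $(i)$--$(iii)$. Since $F(a,\cdot)$ is even and strictly convex, it is positive away from $0$. By homogeneity
$$c|\xi|^p\leq F\leq C|\xi|^p,\qquad|F_\xi|\leq C|\xi|^{p-1},\qquad|F_a|\leq C|\xi|^p.$$
Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on $M$, $N$ and $F$.

\noindent By $(iii)$, the value $F(v,\nabla v)$ does not depend on the orthonormal frame of $M$ in which it is computed. We put
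$$E(v;B)=\int_BF(v,\nabla v)\,dx,\qquad E(v)=E(v;M),$$
and we let $\X$ be the set of maps in $W^{1,p}(M;N)$ which have the same trace on $\partial M$ as $u_0$. For $v\in\X$ and $\varphi\in W^{1,p}\cap L^\infty(M;\R^d)$ with compact support in $M^\circ$, dominated convergence gives
$$\langle E'(v),\varphi\rangle:=\frac{d}{ds}\Big|_{s=0}E(\pi(v+s\varphi))=\int_M\left(F_\xi(v,\nabla v):\nabla\varphi+b(v,\nabla v)\cdot\varphi\right).$$
Here $b(a,\xi)\cdot\zeta=F_a(a,\xi)P_a\zeta+\sum_iF_{\xi_i}(a,\xi)\cdot D^2\pi(a)(\xi_i,\zeta)$, where $\xi_i$ are the columns of $\xi$. We have used that $P_aF_\xi=F_\xi$ whenever $P_a\xi=\xi$. We need only that $b$ is continuous and $|b|\leq C|\xi|^p$.

\noindent The problem is to find $u:[0,\infty)\to\X$, bounded in $W^{1,p}$ and continuous in $L^2$, with $u'\in L^2(0,\infty;L^2)$ and $u(0)=u_0$, such that for a.e. $t>0$
\begin{equation}\label{eq:flow}
(u'(t),\varphi)+\langle E'(u(t)),\varphi\rangle=0\quad\mbox{for all }\varphi\in C_c^\infty(M^\circ;\R^d).
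\end{equation}

\noindent\textbf{Remark 1.} Condition $H(F)(iii)$ concerns only the domain. No invariance is required in the target, and no second derivatives or ellipticity bounds of $F$ are used. The datum $u_0$ need not be a limit of smooth maps into $N$.

\noindent\textbf{Remark 2.} The restriction $p\geq2$ enters through the inclusion $L^2\subset L^{p'}$, which makes $u'\cdot\nabla u$ integrable. We make no claim for $1<p<2$.

\noindent Two pointwise consequences of $H(F)$ will replace the regularity theory of the $p$-Laplacian.
\begin{lemma}\label{lem:algebra}
For a unit vector $e\in\R^n$ put $q=F_\xi(a,\xi)e\cdot\xi e$. Then $q\geq0$, and for each $\gamma>0$ there is $C_\gamma$ such that for all $a,\xi,\tilde\xi,e$
\begin{align}
|F_\xi(a,\xi)e|^{p'}&\leq\gamma F(a,\xi)+C_\gamma q,\label{eq:radial}\\
|\xi-\tilde\xi|^p&\leq\gamma(|\xi|^p+|\tilde\xi|^p)+C_\gamma(F_\xi(a,\xi)-F_\xi(a,\tilde\xi)):(\xi-\tilde\xi).\label{eq:strict}
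\end{align}
\end{lemma}
\begin{proof}
The function $\phi(\zeta)=F(a,\xi+(\zeta-\xi e)\otimes e)$ is strictly convex on $\R^d$. It is even, by $H(F)(iii)$ with $Q=I-2e\otimes e$. Thus $\nabla\phi(0)=0$, while $\nabla\phi(\xi e)=F_\xi e$. It follows that $q>0$ unless $\xi e=0$, and that in the latter case $F_\xi e=0$. So $q$ has a positive lower bound on the compact set of $(a,\xi,e)$ with $|\xi|=1$ and $|F_\xi e|^{p'}\geq\gamma F$. Homogeneity gives (\ref{eq:radial}).

\noindent Similarly, the last product in (\ref{eq:strict}) is nonnegative, and it has a positive lower bound on the compact set where $|\xi|^p+|\tilde\xi|^p=1$ and $|\xi-\tilde\xi|^p\geq\gamma$.
\end{proof}

\section{The Rothe problem}\label{sec:rothe}
\noindent For a time step $\tau>0$ we put $u_\tau^0=u_0$ and, for $k\geq1$, choose
\begin{equation}\label{eq:rothe}
u_\tau^k\ \mbox{minimizing}\ E(w)+\frac1{2\tau}\|w-u_\tau^{k-1}\|_2^2\ \mbox{over}\ w\in\X.
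\end{equation}
Minimizers exist, because $\X$ is weakly sequentially closed and $E$ is coercive and weakly lower semicontinuous. Any choice of them is allowed.

\noindent We call $(v,f)$ a \emph{Rothe pair} if, for some $\tau>0$ and $v^-\in\X$, the map $v$ minimizes $E(w)+\frac1{2\tau}\|w-v^-\|_2^2$ over $\X$ and $f=(v-v^-)/\tau$.
\begin{lemma}\label{lem:variations}
A Rothe pair with step $\tau$ satisfies
\begin{align}
&\langle E'(v),\varphi\rangle+(f,P_v\varphi)=0,\label{eq:outer}\\
&\int_M\left(F_\xi(v,\nabla v):(\nabla v\,\nabla X)-F(v,\nabla v)\dv X+f\cdot\nabla v\,X\right)=0,\label{eq:inner}\\
&E(v;B)\leq E(w;B)+C|B|/\tau.\label{eq:min}
\end{align}
Here $\varphi\in W^{1,p}\cap L^\infty$ and the smooth vector field $X$ have compact support in $M^\circ$, and $w\in\X$ equals $v$ outside the ball $B$.
\end{lemma}
\begin{proof}
The competitors $\pi(v+s\varphi)$ give (\ref{eq:outer}), and (\ref{eq:min}) holds because $N$ is bounded. For (\ref{eq:inner}) we use $v\circ\Psi_s$, where $\Psi_s$ is the flow of $X$. After a change of variables, and with frames parallel along the flow lines, $E(v\circ\Psi_s)=\int F(v,\nabla v\,A_s)J_s$, where $A_s=I+s\nabla X+O(s^2)$ and $J_s=1-s\dv X+O(s^2)$. Moreover $(v\circ\Psi_s-v)/s\to\nabla v\,X$ in $L^2$. Now differentiate at $s=0$.
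\end{proof}

\noindent With a Rothe pair we associate the measures
$$\mu=F(v,\nabla v)\,dx,\qquad\sigma=\mu+|f|^{p'}dx,$$
and the quantities
$$\theta(x,r)=r^{p-n}\mu(B_r(x)),\qquad h(x,r)=r\left(\frac{\sigma(B_r(x))}{\mu(B_r(x))}\right)^{1/p'}.$$
We set $h=\infty$ if the denominator vanishes. Thus $\theta$ is the scaled energy, and $h$ measures the forcing relative to it. When a center $x$ is fixed, we write $\rho=\dist(\cdot,x)$, $e=\nabla\rho$ and $q=F_\xi(v,\nabla v)e\cdot\nabla v\,e\geq0$.
\begin{lemma}\label{lem:mono}
For every $x\in M^\circ$ and a.e. $r$ such that $B_r=B_r(x)$ is admissible,
\begin{equation}\label{eq:mono}
\partial_r\theta(x,r)\geq r^{p-n}\int_{\partial B_r}q-Cr^{p-n}\sigma(B_r)^{1/p'}\mu(B_r)^{1/p}.
\end{equation}
If $\mu(B_r)>0$, the subtracted term equals $Cr^{-1}h(x,r)\theta(x,r)$.
\end{lemma}
\begin{proof}
Take $X=\phi(\rho)\rho e$ in (\ref{eq:inner}). Then $\nabla X=\phi\,(I+O(\rho^2))+\rho\phi'e\otimes e$, and $F_\xi:\xi=pF$ by homogeneity. Let $\phi$ tend to the characteristic function of $[0,r)$. For the absolutely continuous function $m(r)=\mu(B_r)$ we obtain, for a.e. $r$,
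$$rm'(r)+(p-n)m(r)\geq r\int_{\partial B_r}q-Cr^2m(r)-r\int_{B_r}|f||\nabla v|.$$
The H\"older inequality and $\mu\leq\sigma$ complete the proof.
\end{proof}

\section{Energy decay and compactness}\label{sec:decay}
\noindent Up to and including Proposition \ref{prop:decay} we assume $p\leq n$ and consider one Rothe pair $(v,f)$ with step $\tau$. No constant depends on the pair or on $\tau$. For an admissible ball $B_{4r}(x)$ we write
$$m=\mu(B_{4r}(x)),\qquad\bar v=v_{B_r(x)},\qquad I=\int_{B_{r/2}(x)}|v-\bar v|\,d\mu.$$
The first lemma says that if $\theta$ fails to decay, then a fixed fraction of the energy lies where $v$ is far from its mean.
\begin{lemma}\label{lem:lower}
There is $\delta\in(0,1)$ such that $h(x,4r)\leq\delta$ and $\theta(x,4r)\leq(1+\delta)\theta(x,r/4)$ imply $I\geq\delta m$.
\end{lemma}
\begin{proof}
All balls are centered at $x$. The second hypothesis gives $\mu(B_{r/4})\geq cm$. Let $A=B_{r/2}\setminus B_{r/4}$. Integration of (\ref{eq:mono}) over $(r/4,4r)$ gives $\int_Aq\leq C\delta m$. Hence, by (\ref{eq:radial}),
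$$\int_A|F_\xi(v,\nabla v)e|^{p'}\leq(\gamma+CC_\gamma\delta)m.$$
In (\ref{eq:outer}) take $\varphi=\phi(\rho)(v-\bar v)$, where $0\leq\phi\leq1$, $\phi=1$ on $[0,r/4]$, $\phi=0$ on $[r/2,\infty)$ and $|\phi'|\leq C/r$. We have $F_\xi:\nabla\varphi=p\phi F+\phi'F_\xi e\cdot(v-\bar v)$, and $\|v-\bar v\|_{L^p(B_r)}\leq Crm^{1/p}$ by the Poincar\'e inequality. Therefore
\begin{align*}
cm&\leq\frac Cr\int_A|F_\xi e||v-\bar v|+\int_{B_r}|f||v-\bar v|+CI\\
&\leq C(\gamma+C_\gamma\delta)^{1/p'}m+C\delta m+CI.
\end{align*}
Choose first $\gamma$ and then $\delta$ small.
\end{proof}

\noindent We fix this $\delta$. At very small scales, minimality gives the opposite inequality.
\begin{lemma}\label{lem:upper}
There is $\ep_1\in(0,1)$ such that $r\leq\ep_1$, $\theta(x,4r)\leq\ep_1$ and $r^n\leq\ep_1\tau m$ imply $I<\delta m$.
\end{lemma}
\begin{proof}
We use normal coordinates at $x$, dilated so that $B_r(x)$ becomes $B_1$. This multiplies all energies, and also $m$ and $I$, by $r^{p-n}$. Now $0<m\leq C\ep_1$, and for $B\subset B_2$ the last term in (\ref{eq:min}) is at most $C\ep_1m$. Energies computed in the dilated metric and in the Euclidean one differ by a factor $1+O(\ep_1)$.

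\noindent By the Sobolev--Poincar\'e inequality, $\|v-\bar v\|_{L^{p_1}(B_2)}\leq Cm^{1/p}$ for some fixed $p_1>p$. Since $v$ takes values in $N$, there is $a_0\in N$ with
$$|a_0-\bar v|+\|v-a_0\|_{L^{p_1}(B_2)}\leq Cm^{1/p}.$$
Let $\gamma=1/J$, where $J$ is a large integer. The sets $S_t=B_2\cap\{t<|v-a_0|\leq2t\}$ with $t=2^{-j}\gamma$, $j=1,\ldots,J$, are disjoint. Fix one of these $t$ for which $\mu(S_t)\leq\gamma m$. Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$\tilde v=\pi\left(a_0+\chi(|v-a_0|/t)(v-a_0)\right).$$
Then $\tilde v=v$ where $|v-a_0|\leq t$, and $\tilde v=a_0$ where $|v-a_0|\geq2t$. Also $|\nabla\tilde v|\leq C|\nabla v|$ and $|\tilde v-v|\leq C|v-a_0|$. Consequently
$$\int_{B_2}|v-\tilde v|^p\leq Ct^{p-p_1}m^{p_1/p}\leq\gamma^pm,$$
provided that $\ep_1$ is small in terms of $\gamma$. So there is $s\in(1,2)$ such that the traces of $v$ and $\tilde v$ belong to $W^{1,p}(\partial B_s;N)$ and
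$$\int_{\partial B_s}\left(|\nabla v|^p+|\nabla\tilde v|^p+\gamma^{-p}|v-\tilde v|^p\right)\leq Cm.$$
Define $w=v$ outside $B_s$ and $w=\tilde v(\cdot/(1-\gamma))$ in $B_{(1-\gamma)s}$. For small $\ep_1$, Proposition \ref{prop:luckhaus} with $\lambda=\gamma$ fills the remaining annulus with energy at most $C\gamma m$. The dilation multiplies the Euclidean energy of $\tilde v$ by $(1-\gamma)^{n-p}\leq1$, and
$$E(\tilde v;B_s)\leq\mu(B_s\cap\{|v-a_0|\leq t\})+C\mu(S_t).$$
Thus (\ref{eq:min}) yields $\mu(B_s\cap\{|v-a_0|>t\})\leq C(\gamma+\ep_1)m$. On the rest of $B_s$ we have $|v-\bar v|\leq\gamma+Cm^{1/p}$. Since $v$ is bounded, $I\leq C(\gamma+\ep_1^{1/p})m$. Choose first $\gamma$ and then $\ep_1$ small.
\end{proof}

\noindent The scales covered by Lemma \ref{lem:upper} depend on $\tau$. The next lemma lets us reach them from any other scale. Define $\alpha\in(0,\frac14)$ by $16^\alpha=1+\delta$, and put
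$$D=n-p+\alpha,\qquad g(x,r)=r^{-D}\mu(B_r(x)),\qquad\Theta(x,r)=\sup_{z\in B_r(x)}\theta(z,r).$$
We call $(x,r)$ \emph{critical} if $B_{4r}(x)$ is admissible and $g(x,4r)\leq g(x,r/4)$. This inequality is the second hypothesis of Lemma \ref{lem:lower}. For critical $(x,r)$ we have
\begin{equation}\label{eq:comparable}
4^{-n}\Theta(x,r)\leq\theta(x,4r)\leq2\theta(x,r/4)\leq C\Theta(x,r).
\end{equation}
\begin{lemma}\label{lem:descent}
There are $\ep_2\in(0,\delta]$ and $C_1$ with the following property. If $(x,r)$ is critical, $h:=h(x,4r)\leq\ep_2$ and $\Theta(x,r)\leq\ep_2$, then there is a critical $(y,s)$ with $s\leq r/2$ and
$$h(y,4s)\leq h/2,\qquad g(y,4s)\geq g(x,4r),\qquad\Theta(y,s)\leq(1+C_1h)\Theta(x,r).$$
\end{lemma}
\begin{proof}
We first choose $y$. Put $g_0=g(x,4r)$ and $H=\sigma(B_{4r}(x))/m=(h/(4r))^{p'}$. For $L\geq1$ let
$$Z=\{y\in B_{r/2}(x):\sigma(B_t(y))>LH\mu(B_t(y))\mbox{ for some }t\leq2r\}.$$
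By Proposition \ref{prop:gmt}$(i)$, $\mu(Z)\leq Cm/L$. We fix $L=L(M,N,F)$ so large that $\int_Z|v-\bar v|\,d\mu\leq\delta m/3$. Put $\kappa=1/(2L)$, $\Lambda=(16/\kappa)^D$ and
$$Y=\{y\in B_{r/2}(x):g(y,t)\leq\Lambda g_0\mbox{ for all }t\leq2r\}.$$
Proposition \ref{prop:trace} with $\ell=p$ and $K=\Lambda g_0$ gives
$$\int_Y|v-\bar v|\,d\mu\leq C(\Lambda\theta(x,4r))^{1/p}m.$$
By (\ref{eq:comparable}) this is at most $\delta m/3$ if $\ep_2$ is small. Since $I\geq\delta m>0$ by Lemma \ref{lem:lower}, there is a point $y\in B_{r/2}(x)\setminus(Y\cup Z)$.

\noindent Next we choose $s$. For $t\in[\kappa r/4,2r]$ we have $g(y,t)\leq(4r/t)^Dg_0\leq\Lambda g_0$. As $y\notin Y$, there is $t_*<\kappa r/4$ with $g(y,t_*)>\Lambda g_0$. Replace $t_*$ by the largest of the numbers $16^jt_*$, $j\geq0$, which has both these properties. Then $16t_*<2r$ and
$$g(y,16t_*)\leq\Lambda g_0<g(y,t_*).$$
So $(y,s)$ is critical for $s=4t_*<\kappa r$, and $g(y,4s)\geq16^{-D}g(y,t_*)\geq g_0$. As $y\notin Z$,
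\begin{equation}\label{eq:hbound}
h(y,t)\leq t(LH)^{1/p'}\leq\frac{Lht}{4r}\quad\mbox{for }s\leq t\leq2r.
\end{equation}
In particular $h(y,4s)\leq L\kappa h=h/2$.

\noindent It remains to estimate $\Theta(y,s)$. By (\ref{eq:mono}) and (\ref{eq:hbound}), $\partial_t\theta(y,t)\geq-Cr^{-1}\theta(y,t)$ on $[s,2r]$. Hence on this interval
$$\theta(y,t)\leq C\theta(y,2r)\leq C\theta(x,4r)\leq C\Theta(x,r).$$
Let $z\in B_s(y)$ and $s\leq t\leq r$. Then $B_t(z)\subset B_{2t}(y)$, so (\ref{eq:mono}) and (\ref{eq:hbound}) give
$$\partial_t\theta(z,t)\geq-Ct^{-1}h(y,2t)\theta(y,2t)\geq-C_1r^{-1}h\,\Theta(x,r).$$
Integrate over $(s,r)$, and note that $\theta(z,r)\leq\Theta(x,r)$ because $z\in B_r(x)$.
\end{proof}

\begin{prop}\label{prop:decay}
Let $p\leq n$. There is $\ep_0=\ep_0(M,N,F)\in(0,1)$ such that for every Rothe pair and every admissible ball $B_r(x)$ with $\theta(x,r)\leq\ep_0$ and $h(x,r)\leq\ep_0$,
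$$\theta(x,r/16)\leq16^{-\alpha}\theta(x,r).$$
\end{prop}
\begin{proof}
Otherwise $(x_0,r_0)=(x,r/4)$ is critical, and $\Theta(x_0,r_0)\leq4^n\ep_0$. We require $4^n\exp(2C_1)\ep_0\leq\ep_2$. Then Lemma \ref{lem:descent} can be applied indefinitely. It gives critical $(x_j,r_j)$ with $r_j\to0$, $h(x_j,4r_j)\leq2^{-j}\ep_0$, $g(x_j,4r_j)\geq g(x,r)>0$ and
$$\Theta(x_j,r_j)\leq4^n\ep_0\prod_{i=0}^{j-1}(1+2^{-i}C_1)\leq4^n\exp(2C_1)\ep_0.$$
By (\ref{eq:comparable}), $\theta(x_j,4r_j)\leq\ep_1$ for all $j$ if $\ep_0$ is small enough. Since $D<n$, the lower bound on $g$ implies $r_j^n/\mu(B_{4r_j}(x_j))\to0$. The step $\tau$ is fixed, so for large $j$ both Lemma \ref{lem:lower} and Lemma \ref{lem:upper} apply to $(x_j,r_j)$. This is a contradiction.
\end{proof}

\noindent We return to arbitrary $p\geq2$ and pass to the limit in the critical term.
\begin{prop}\label{prop:compact}
Let $(v_k,f_k)$ be Rothe pairs, with arbitrary steps, such that $E(v_k)$ and $\|f_k\|_2$ are bounded and $v_k\to v$ in $L^2$. Then $\nabla v_k\to\nabla v$ in measure and
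$$\langle E'(v_k),\varphi\rangle\to\langle E'(v),\varphi\rangle\quad\mbox{for all }\varphi\in C_c^\infty(M^\circ;\R^d).$$
\end{prop}
\begin{proof}
It suffices to prove this for a subsequence. We may assume that $v_k\to v$ weakly in $W^{1,p}$ and a.e., hence in every $L^s$ with $s<\infty$. Let $\mu_k,\sigma_k,\theta_k,h_k$ belong to the $k$-th pair. We may also assume that
$$\mu_k\to\mu,\quad\sigma_k\to\sigma,\quad|v_k-v|\mu_k\to\omega,\quad|\nabla v_k-\nabla v|^pdx\to\nu$$
weakly$*$ as measures on $M$. If $p>n$, put $\Sigma=\emptyset$. If $p\leq n$, put
$$\Sigma=\{x\in M^\circ:\limsup_{r\to0}r^{p-n}\mu(B_r(x))\geq5^{-n}\ep_0\}.$$
In this case $\Ha^{n-p}(\Sigma)<\infty$ by Proposition \ref{prop:gmt}$(ii)$.

\noindent\textbf{Claim 1.} \textit{$\omega(M^\circ\setminus\Sigma)=0$.} For $p>n$ this follows from the uniform convergence of $v_k$. Let $p\leq n$, and suppose that
\begin{equation}\label{eq:small}
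B_{5r}(x)\mbox{ is admissible and }(5r)^{p-n}\mu(B_{5r}(x))<5^{-n}\ep_0.
\end{equation}
For large $k$ we then have $\theta_k(y,2r)\leq\ep_0$ for all $y\in B_r(x)$. Let $Z_k$ be the set of $y\in B_r(x)$ such that $t^{p'}\sigma_k(B_t(y))>\ep_0^{p'}\mu_k(B_t(y))$ for some $t\leq2r$. By Proposition \ref{prop:gmt}$(i)$,
$$\mu_k(Z_k)\leq Cr^{p'}\sigma_k(B_{4r}(x)).$$
If $y\in Y_k:=B_r(x)\setminus Z_k$ and $t\leq2r$, then $h_k(y,t)\leq\ep_0$ or $\theta_k(y,t)=0$. Iterating Proposition \ref{prop:decay}, we get $\mu_k(B_t(y))\leq Cr^{-\alpha}t^D$ for all such $y$ and $t$.

\noindent Apply Proposition \ref{prop:trace} with $\ell=p-\alpha/2$ to $w_k=|v_k-v|^2$. By the H\"older inequality $w_k\to0$ in $W^{1,\ell}$. Therefore $\int_{Y_k}|v_k-v|^2d\mu_k\to0$, and so $\int_{Y_k}|v_k-v|\,d\mu_k\to0$. Together with the bound on $\mu_k(Z_k)$ this shows that
\begin{equation}\label{eq:omega}
\omega(B_r(x))\leq Cr^{p'}\sigma(B_{5r}(x)).
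\end{equation}
Let $G_j$ be the set of $x$ which satisfy (\ref{eq:small}) for all $r\leq1/j$. These sets cover $M^\circ\setminus\Sigma$. For $r\leq1/j$ take a maximal $r$-separated subset $\{x_i\}$ of $G_j$. The balls $B_r(x_i)$ cover $G_j$, and the balls $B_{5r}(x_i)$ have bounded overlap. By (\ref{eq:omega}), $G_j$ lies in an open set of $\omega$ measure at most $Cr^{p'}\sigma(M)$. Let $r\to0$.

\noindent\textbf{Claim 2.} \textit{$\nu(M^\circ\setminus\Sigma)=0$, and $\nabla v_k\to\nabla v$ in measure.} Let $0\leq\psi\in C_c^\infty(M^\circ)$ and take $\varphi=\psi(v_k-v)$ in (\ref{eq:outer}). The terms with $\nabla\psi$ and with $f_k$ tend to zero. Since $F_\xi(v_k,\nabla v)$ converges strongly in $L^{p'}$, we obtain
$$\limsup_{k\to\infty}\int_M\psi\,(F_\xi(v_k,\nabla v_k)-F_\xi(v_k,\nabla v)):(\nabla v_k-\nabla v)\leq C\int_M\psi\,d\omega.$$
By (\ref{eq:strict}), for every $\gamma>0$,
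\begin{equation}\label{eq:nu}
\nu\leq\gamma\,(C\mu+|\nabla v|^pdx)+CC_\gamma\,\omega\quad\mbox{on }M^\circ.
\end{equation}
Claim 1 now gives $\nu(M^\circ\setminus\Sigma)=0$. Thus $\int_K|\nabla v_k-\nabla v|^p\to0$ for every compact $K\subset M^\circ\setminus\Sigma$. Since $\Sigma$ has volume zero, the convergence in measure follows.

\noindent\textbf{Claim 3.} \textit{The first variations converge.} We may assume that $\nabla v_k\to\nabla v$ a.e. Then $F_\xi(v_k,\nabla v_k)\to F_\xi(v,\nabla v)$ weakly in $L^{p'}$. The functions $\beta_k=b(v_k,\nabla v_k)-b(v,\nabla v)$ tend to zero a.e. and satisfy $|\beta_k|\leq C_2(|\nabla v_k-\nabla v|^p+|\nabla v|^p)$. By dominated convergence,
$$\left(|\beta_k|-C_2|\nabla v_k-\nabla v|^p\right)^+\to0\quad\mbox{in }L^1.$$
So a subsequence of $\beta_k\,dx$ converges weakly$*$ to a vector measure $\beta$ with $|\beta|\leq C_2\nu$, and
$$\langle E'(v_k),\varphi\rangle\to\langle E'(v),\varphi\rangle+\int\varphi\cdot d\beta\quad\mbox{for }\varphi\in C_c^\infty(M^\circ;\R^d).$$
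By Claim 2, $\beta$ vanishes on $M^\circ\setminus\Sigma$. By (\ref{eq:outer}),
$$\left|\int\varphi\cdot d\beta\right|\leq\|\varphi\|_2\sup_k\|f_k\|_2+C\|\nabla v\|_p^{p-1}\|\nabla\varphi\|_p+C\int_M|\nabla v|^p|\varphi|.$$
For a compact $K\subset\Sigma$ insert $\varphi=\eta_j\zeta$, with $\zeta\in\R^d$ and $\eta_j$ from Proposition \ref{prop:gmt}$(iii)$. The right hand side tends to zero, so $\beta(K)=0$. By inner regularity, $\beta=0$ on $M^\circ$.
\end{proof}

\section{Convergence of the Rothe method}\label{sec:limit}
\noindent For $t=(k-1)\tau+s$ with $0<s\leq\tau$ we put
$$\bar u_\tau(t)=u_\tau^k,\qquad u_\tau'(t)=\frac{u_\tau^k-u_\tau^{k-1}}\tau,\qquad u_\tau(t)=u_\tau^{k-1}+su_\tau'(t),$$
and $u_\tau(0)=u_0$. To obtain the energy inequality with the correct constant, we also use De Giorgi's variational interpolant (see \cite{AGS}, Chapter 3). Let $\tilde u_\tau(t)$ be any minimizer of $E(w)+\frac1{2s}\|w-u_\tau^{k-1}\|_2^2$ over $\X$, and let $\tilde f_\tau(t)=(\tilde u_\tau(t)-u_\tau^{k-1})/s$. Both $(\bar u_\tau(t),u_\tau'(t))$ and $(\tilde u_\tau(t),\tilde f_\tau(t))$ are Rothe pairs.
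\begin{lemma}\label{lem:bounds}
The function $t\mapsto\|\tilde f_\tau(t)\|_2$ is measurable, and for $0\leq j<k$
\begin{equation}\label{eq:discrete}
E(u_\tau^k)+\frac12\int_{j\tau}^{k\tau}\left(\|u_\tau'\|_2^2+\|\tilde f_\tau\|_2^2\right)dt\leq E(u_\tau^j).
\end{equation}
For $t\in((k-1)\tau,k\tau]$ we have $E(\tilde u_\tau(t))\leq E(u_0)$, and all three interpolants lie within $L^2$ distance $(2\tau E(u_0))^{1/2}$ of $u_\tau^{k-1}$.
\end{lemma}
\begin{proof}
Let $\mathcal E(s)$ be the minimal value in the definition of $\tilde u_\tau(t)$. This function is nonincreasing and does not exceed $E(u_\tau^{k-1})$. The function $\lambda\mapsto E(\tilde u_\tau(t))+\frac1{2\lambda}\|\tilde u_\tau(t)-u_\tau^{k-1}\|_2^2$ touches $\mathcal E$ from above at $\lambda=s$. Hence $\mathcal E'(s)=-\frac12\|\tilde f_\tau(t)\|_2^2$ wherever the derivative exists, that is, a.e. This proves measurability, and
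$$E(u_\tau^k)+\frac\tau2\|u_\tau'(k\tau)\|_2^2=\mathcal E(\tau)\leq E(u_\tau^{k-1})-\frac12\int_{(k-1)\tau}^{k\tau}\|\tilde f_\tau\|_2^2\,dt.$$
Summation gives (\ref{eq:discrete}). The other assertions follow from $\mathcal E(s)\leq E(u_0)$.
\end{proof}

\begin{thm}\label{thm:main}
Assume $H(F)$ and $H_0$, with $p\geq2$. Every sequence of steps $\tau\to0$ has a subsequence along which $u_\tau$ converges in $C([0,T];L^2)$ for all $T$. Every such limit $u$ is a global solution of (\ref{eq:flow}) and satisfies
\begin{equation}\label{eq:energy}
E(u(T))+\int_0^T\|u'(t)\|_2^2\,dt\leq E(u_0)\quad\mbox{for all }T>0.
\end{equation}
Moreover $\nabla\bar u_\tau\to\nabla u$ strongly in $L^s((0,T)\times M)$ for $1\leq s<p$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:bounds}, $u_\tau(t)$ is bounded in $W^{1,p}$ and $u_\tau'$ is bounded in $L^2(0,\infty;L^2)$. The Rellich and Arzel\`a--Ascoli theorems give the subsequence. For any limit $u$ we have $u(0)=u_0$ and $u_\tau'\to u'$ weakly in $L^2(0,\infty;L^2)$. For every $t>0$, both $\bar u_\tau(t)$ and $\tilde u_\tau(t)$ tend to $u(t)$ in $L^2$ and weakly in $W^{1,p}$. In particular $u(t)\in\X$, and $P_uu'=u'$ a.e.

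\noindent We transfer Proposition \ref{prop:compact} to space-time by the following observation.
\begin{itemize}
\item[$(*)$] Let $a_\tau$ be uniformly bounded measurable functions on $(0,T)$. Suppose that, for each $t$, $a_\tau(t)\to0$ along every subsequence on which $\|u_\tau'(t)\|_2$ is bounded. Then $a_\tau\to0$ in $L^1(0,T)$.
\end{itemize}
Indeed, for fixed $L$ the product of $a_\tau$ and the characteristic function of $\{t:\|u_\tau'(t)\|_2\leq L\}$ tends to zero pointwise, hence in $L^1$. The complementary set has measure at most $2E(u_0)/L^2$.

\noindent By Proposition \ref{prop:compact}, $(*)$ applies to $\|\nabla\bar u_\tau(t)-\nabla u(t)\|_s^s$, which gives the last assertion. It also applies to $\langle E'(\bar u_\tau(t))-E'(u(t)),\varphi\rangle$ for $\varphi\in C_c^\infty(M^\circ;\R^d)$. For $\psi\in L^\infty(0,T)$, (\ref{eq:outer}) gives
$$\int_0^T\psi\left((u_\tau',P_{\bar u_\tau}\varphi)+\langle E'(\bar u_\tau),\varphi\rangle\right)dt=0.$$
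Since $P_{\bar u_\tau}\varphi\to P_u\varphi$ strongly in $L^2((0,T)\times M)$, we can pass to the limit in both terms. Letting $\varphi$ run through a countable family which is dense in the $C^1$ norm, we obtain (\ref{eq:flow}).

\noindent Let $t$ be a time at which (\ref{eq:flow}) holds, and suppose that $G=\liminf\|\tilde f_\tau(t)\|_2$ is finite. Apply Proposition \ref{prop:compact} to $(\tilde u_\tau(t),\tilde f_\tau(t))$ along a subsequence which realizes the lower limit. By (\ref{eq:outer}),
$$|(u'(t),\varphi)|=|\langle E'(u(t)),\varphi\rangle|=\lim|\langle E'(\tilde u_\tau(t)),\varphi\rangle|\leq G\|\varphi\|_2.$$
Hence $\|u'(t)\|_2\leq\liminf\|\tilde f_\tau(t)\|_2$ for a.e. $t$. Take $j=0$ and $k=\lceil T/\tau\rceil$ in (\ref{eq:discrete}). The Fatou lemma for the term with $\tilde f_\tau$, and weak lower semicontinuity for the other two terms, give (\ref{eq:energy}).
\end{proof}

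\noindent\textbf{Remark 3.} We do not assert that different subsequences have the same limit, nor that $u$ is partially regular in space-time.

\section{Strong convergence and long time behavior}\label{sec:strong}
\noindent In this section $u$ is a limit as in Theorem \ref{thm:main}. For stationary $p$-harmonic maps into homogeneous spaces, Naber, Valtorta and Veronelli \cite{NVV} showed that energy cannot concentrate unless $p$ is an integer. The same holds for the scheme (\ref{eq:rothe}).
\begin{thm}\label{thm:strong}
Assume in addition that $p\notin\{2,\ldots,n\}$. Then $\nabla\bar u_\tau\to\nabla u$ strongly in $L^p((0,T)\times K)$ for all $T$ and all compact $K\subset M^\circ$. For a.e. $t$ the stationarity identity (\ref{eq:inner}) holds with $(v,f)=(u(t),u'(t))$. If $\partial M=\emptyset$, then for a.e. $s$ and all $T>s$
$$E(u(T))+\int_s^T\|u'(t)\|_2^2\,dt\leq E(u(s)).$$
\end{thm}
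\begin{proof}
We first show that $\mu(\Sigma)=0$ in the proof of Proposition \ref{prop:compact}. Only the case $p<n$ needs an argument. By (\ref{eq:mono}) and $\mu_k\leq\sigma_k$, for admissible radii $r_1<r_2$,
$$\theta_k(x,r_1)\leq\theta_k(x,r_2)+C\int_{r_1}^{r_2}t^{p-n}\sigma_k(B_t(x))\,dt.$$
This passes to the limit measures for all radii outside a countable set, and then for all radii by left continuity. By Proposition \ref{prop:gmt}$(i)$, for $\mu$-a.e. $x\in M^\circ$ there is $L$ such that $\sigma(B_t(x))\leq L\mu(B_t(x))$ for small $t$. For such $x$ and small radii, $\theta(r)=r^{p-n}\mu(B_r(x))$ satisfies
$$\theta(r_1)\leq\theta(r_2)+CL\int_{r_1}^{r_2}\theta(t)\,dt.$$
By the Gronwall lemma $\theta$ is bounded near $0$, and then $\theta(r)+CL\int_0^r\theta$ is nondecreasing. So $\theta$ has a finite limit at $0$, which is positive if $x\in\Sigma$. Since $n-p$ is not an integer, Proposition \ref{prop:gmt}$(iv)$ gives $\mu(\Sigma)=0$.

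\noindent As $\omega\leq C\mu$, Claim 1 and (\ref{eq:nu}) now imply $\nu=0$ on $M^\circ$. Thus in Proposition \ref{prop:compact} the gradients converge in $L^p(K)$, and $(*)$ gives the first assertion.

\noindent Write (\ref{eq:inner}) for $(\bar u_\tau(t),u_\tau'(t))$, multiply it by a bounded function of $t$ and integrate over $(0,T)$. The strong convergence of the gradients and the weak convergence of $u_\tau'$ allow us to pass to the limit. A countable dense family of fields $X$ gives the second assertion.

\noindent If $\partial M=\emptyset$, then along a subsequence $E(\bar u_\tau(s))\to E(u(s))$ for a.e. $s$. For these $s$ we repeat the proof of (\ref{eq:energy}) with $j=\lceil s/\tau\rceil$.
\end{proof}

\noindent For $p\leq n$ we call a map \emph{partially regular} if it is locally H\"older continuous in $M^\circ$ outside a relatively closed set of finite $\Ha^{n-p}$ measure.
\begin{thm}\label{thm:long}
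Let $p\leq n$. There are times $t_k\to\infty$ such that $u(t_k)$ converges weakly in $W^{1,p}$ to a partially regular map $u_\infty\in\X$ with $E'(u_\infty)=0$. If $n<2p$, then $u(t)$ is partially regular for a.e. $t$.
\end{thm}
\begin{proof}
Consider again the setting of the proof of Proposition \ref{prop:compact}, and put $A=\limsup\|f_k\|_2$. We show that $v$ is partially regular if $A=0$ or $n<2p$.

\noindent Let $B_t(y)$ be admissible, with $t\leq\ep_0/2$ and $\theta_k(y,t)\leq\ep_0$. If $h_k(y,t)>\ep_0$, then $\mu_k(B_t(y))\leq Ct^{p'}\int_{B_t(y)}|f_k|^{p'}$. Otherwise Proposition \ref{prop:decay} applies. By the H\"older inequality and $p+p'=pp'$, in both cases
\begin{equation}\label{eq:additive}
\theta_k(y,t/16)\leq16^{-\alpha}\theta_k(y,t)+C_3\left(t^{p-n/2}\|f_k\|_2\right)^{p'}.
\end{equation}
For $x\in M^\circ\setminus\Sigma$ choose $r\leq\ep_0/2$ so that (\ref{eq:small}) holds and $C_3(Ar^{p-n/2})^{p'}<(1-16^{-\alpha})\ep_0$. For $y\in B_r(x)$ put $a_j=\limsup_k\theta_k(y,16^{-j}r)$. Then $a_0<\ep_0$. By (\ref{eq:additive}) and induction, $a_j<\ep_0$ for all $j$ and
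$$a_{j+1}\leq16^{-\alpha}a_j+C_3\left(A(16^{-j}r)^{p-n/2}\right)^{p'}.$$
So $a_j$ decays geometrically, uniformly in $y$. It follows that, for some $\alpha_1>0$,
$$t^{p-n}\mu(B_t(y))\leq C(t/r)^{\alpha_1}\quad\mbox{for }y\in B_r(x),\ t\leq r.$$
Hence $B_r(x)\cap\Sigma=\emptyset$, and $\Sigma$ is relatively closed. Since $|\nabla v|^pdx\leq C\mu$, Morrey's lemma shows that $v$ is H\"older continuous near $x$.

\noindent By the Fatou lemma, $t\mapsto\liminf_\tau\|u_\tau'(t)\|_2^2$ is integrable on $(0,\infty)$. In particular it is finite a.e. Applying the above to a subsequence of $(\bar u_\tau(t),u_\tau'(t))$, we obtain the second assertion. Integrability also lets us choose $t_k\to\infty$ and steps $\tau_k$ with
$$\|u_{\tau_k}'(t_k)\|_2+\|\bar u_{\tau_k}(t_k)-u(t_k)\|_2\to0.$$
A subsequence of $u(t_k)$ converges weakly in $W^{1,p}$ and strongly in $L^2$ to some $u_\infty\in\X$. The pairs $(\bar u_{\tau_k}(t_k),u_{\tau_k}'(t_k))$ have $A=0$, so $u_\infty$ is partially regular. Proposition \ref{prop:compact} and (\ref{eq:outer}) give $E'(u_\infty)=0$.
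\end{proof}

\section{Examples}\label{sec:examples}
\noindent In each example $N$ is an arbitrary closed manifold, $n\geq2$ is arbitrary, and $u_0$ is any map of finite energy.
\begin{itemize}
\item \textit{Symphonic maps and Schatten energies.} Let $F(a,\xi)=\frac1p\operatorname{tr}\left((\xi^T\xi)^{p/2}\right)$. Conditions $H(F)(ii)$ and $(iii)$ are clear. Condition $(i)$ holds because the Schatten norm and its dual norm are strictly convex \cite{McCarthy}. These are the energies considered in \cite{DU}. For $p=4$ the density is a multiple of the squared norm of the pullback metric, and on a flat domain (\ref{eq:flow}) is the weak form of
$$\partial_tu=P_u\sum_{i,j}\partial_i\left((\partial_iu\cdot\partial_ju)\,\partial_ju\right).$$
Theorem \ref{thm:main} extends the existence theorem of \cite{MN} from spheres to all closed targets.

\item \textit{Finsler targets.} Let $\Phi:TN\to[0,\infty)$ be a Finsler metric, not necessarily reversible, and let
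$$F(a,\xi)=\int_{S^{n-1}}\Phi(a,\xi e)^p\,de.$$
Up to normalization this is the density of Korevaar--Schoen type \cite{KS}. For $p=2$ the critical points are the harmonic maps into $(N,\Phi)$ studied in \cite{Tachikawa}. The function $\Phi^p$ is $C^1$ on $TN$ and strictly convex on the fibers, and $\xi\neq\tilde\xi$ implies $\xi e\neq\tilde\xi e$ for a.e. $e$. This gives $H(F)(i)$. Condition $(ii)$ is clear, and $(iii)$ follows from the invariance of the measure on the sphere. So the gradient flow of this energy, taken in the $L^2$ metric induced by any Riemannian metric on $N$, has a global weak solution.

\item \textit{The $p$-energy.} For $F=\frac1p|\xi|^p$, problem (\ref{eq:flow}) is the $p$-harmonic map flow. Theorem \ref{thm:main} removes the assumption of a homogeneous target from the convergence results for the time discrete scheme in \cite{BCGS,Hun96}.
\end{itemize}

\begin{thebibliography}{99}
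\small
\bibitem{AH} D.R. Adams, L.I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
\bibitem{BCGS} F. Bethuel, J.-M. Coron, J.-M. Ghidaglia, A. Soyeur, Heat flows and relaxed energies for harmonic maps, in \emph{Nonlinear Diffusion Equations and Their Equilibrium States 3}, Birkh\"auser, 1992.
\bibitem{Chen} Y. Chen, The weak solutions to the evolution problems of harmonic maps, Math. Z. 201 (1989), 69--74.
\bibitem{CHH} Y. Chen, M.-C. Hong, N. Hungerb\"uhler, Heat flow of $p$-harmonic maps with values into spheres, Math. Z. 215 (1994), 25--35.
\bibitem{CL} Y. Chen, F.-H. Lin, Evolution of harmonic maps with Dirichlet boundary conditions, Comm. Anal. Geom. 1 (1993), 327--346.
\bibitem{CS} Y. Chen, M. Struwe, Existence and partial regularity results for the heat flow for harmonic maps, Math. Z. 201 (1989), 83--103.
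\bibitem{DU} G. Daskalopoulos, K. Uhlenbeck, Analytic properties of stretch maps and geodesic laminations, arXiv:2205.08250.
\bibitem{ES} J. Eells, J.H. Sampson, Harmonic mappings of Riemannian manifolds, Amer. J. Math. 86 (1964), 109--160.
\bibitem{FR02} A. Fardoun, R. Regbaoui, Heat flow for $p$-harmonic maps between compact Riemannian manifolds, Indiana Univ. Math. J. 51 (2002), 1305--1320.
\bibitem{FR03} A. Fardoun, R. Regbaoui, Heat flow for $p$-harmonic maps with small initial data, Calc. Var. 16 (2003), 1--16.
\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.
\bibitem{Hun96} N. Hungerb\"uhler, Global weak solutions of the $p$-harmonic flow into homogeneous spaces, Indiana Univ. Math. J. 45 (1996), 275--288.
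\bibitem{Hun97} N. Hungerb\"uhler, $m$-harmonic flow, Ann. Scuola Norm. Sup. Pisa 24 (1997), 593--631.
\bibitem{HM} E. Hupp, M. Mi\'skiewicz, A new $p$-harmonic map flow with Struwe monotonicity, arXiv:2308.16096.
\bibitem{Kikuchi} N. Kikuchi, An approach to the construction of Morse flows for variational functionals, in \emph{Nematics}, Kluwer, 1991.
\bibitem{KS} N. Korevaar, R. Schoen, Sobolev spaces and harmonic maps for metric space targets, Comm. Anal. Geom. 1 (1993), 561--659.
\bibitem{Lin} F.-H. Lin, Gradient estimates and blow-up analysis for stationary harmonic maps, Ann. of Math. 149 (1999), 785--829.
\bibitem{Luckhaus} S. Luckhaus, Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold, Indiana Univ. Math. J. 37 (1988), 349--367.
\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
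\bibitem{McCarthy} C.A. McCarthy, $c_p$, Israel J. Math. 5 (1967), 249--271.
\bibitem{Misawa} M. Misawa, Global existence and partial regularity for the $p$-harmonic flow, Calc. Var. 58 (2019), no. 2.
\bibitem{MN} M. Misawa, N. Nakauchi, Global existence for the heat flow of symphonic maps into spheres, Adv. Differential Equations 23 (2018), 693--724.
\bibitem{Moser05} R. Moser, \emph{Partial Regularity for Harmonic Maps and Related Problems}, World Scientific, 2005.
\bibitem{Moser09} R. Moser, Weak solutions of a biharmonic map heat flow, Adv. Calc. Var. 2 (2009), 73--92.
\bibitem{NVV} A. Naber, D. Valtorta, G. Veronelli, Quantitative regularity for $p$-harmonic maps, arXiv:1409.8537.
\bibitem{SSW} A. Schikorra, Y. Sire, C. Wang, Weak solutions of geometric flows associated to integro-differential harmonic maps, arXiv:1512.08353.
\bibitem{Schoen} R. Schoen, Analytic aspects of the harmonic map problem, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984.
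\bibitem{Tachikawa} A. Tachikawa, A partial regularity result for harmonic maps into a Finsler manifold, Calc. Var. 16 (2003), 217--224.
\end{thebibliography}

\end{document}
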